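\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introTheorem}{Theorem}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OB}{\Delta_{Y_\bullet}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Okounkov Bodies via Invariant Prime Divisors]
{Okounkov Bodies of Complexity-One $T$-Varieties via Invariant Prime Divisors}
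\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Petersen's theorem on the rational polyhedrality of global Okounkov
bodies of rational projective complexity-one $T$-varieties. It applies to every invariant admissible flag and
allows arbitrary normal singularities. In addition, we describe these bodies by explicit inequalities, which
remain valid for non-rational varieties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

For a smooth projective toric variety with an invariant flag, Robert Lazarsfeld and Mircea Musta\c{t}\u{a}
identified the global Okounkov body with the orthant of effective invariant divisors,
cf.\ \cite[Proposition 6.1]{LM}. Jos\'{e} Gonz\'{a}lez then obtained rational polyhedral global bodies for
projectivizations of rank two toric vector bundles, cf.\ \cite[Theorem 5.2]{Gon}. Lars Petersen extended this to
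all rational projective complexity-one $T$-varieties, for two kinds of invariant flags which he calls general and
toric, cf.\ \cite[Theorem 5.1]{Pet}.

Our purpose is to give a simpler proof of Petersen's result, in the following form (see Theorem \ref{thm:global}):

\begin{introTheorem}
Let $X$ be a rational projective complexity-one $T$-variety and $Y_\bullet$ any $T$-invariant admissible flag. Then
$\OB(X)$ is a rational polyhedral cone, and $\OB(D)$ is a rational polytope for every big Cartier divisor $D$.
\end{introTheorem}

Petersen first computes $\OB(D)$ from a divisorial fan for each type of flag. He then shows that the function
bounding these bodies is piecewise affine along line segments, and concludes with a compactness argument for
concave functions. Nathan Ilten and Christopher Manon gave a second proof for smooth $X$,
cf.\ \cite[Theorem 5.12]{IM}. They pass to the Cox ring and apply their theorem on Khovanskii bases, which rests on
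their construction of semi-canonical embeddings.

We work instead with the additive map that sends a Weil divisor to the pair formed by its valuation vector and
its class. Every effective divisor has the same image as an effective invariant one, and the invariant prime
divisors have only finitely many images. The theorem follows at once. Divisorial fans, Cox rings and the toric case
are not used, and there is no distinction between types of flags.

Both steps have precedents. The first is Gonz\'{a}lez's reduction to homogeneous sections
(see \cite[Lemma 4.5]{Gon}), which Petersen also uses and which we prove again below. For the second, it is well known
that almost all invariant prime divisors lie in one pencil and hence share one class (see \cite{PS,HS}). Finiteness
arguments of this kind in complexity one go back to Friedrich Knop \cite{Kno}. Our observation is that almost all of
them also share one valuation vector, and that nothing more is needed.

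Section \ref{sec:prelim} fixes notation, and Section \ref{sec:global} contains the whole proof together with an example.
Section \ref{sec:ineq} is a supplement. It removes the rationality assumption and gives an explicit formula for $\OB(D)$,
so that the polytopes obtained in \cite[Section 3]{Pet} over curves of any genus are covered as well.

\section{Preliminaries}
\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item[--] The ground field $\bK$ is algebraically closed and has characteristic zero.
\item[--] $X$ is a \emph{projective complexity-one $T$-variety}, i.e.\ a normal projective variety of dimension $d$
with an effective action of a torus $T$ of dimension $d-1$. The character lattice of $T$ is $M$, and $N$ is its dual.
\item[--] A \emph{divisor} is a Weil divisor. We write $\cl(E) \in \Cl(X)$ for its class and, if $E$ is Cartier,
$[E] \in N^1(X)$ for its numerical class. Sections of $\cO(E)$ are regarded as rational functions.
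\end{itemize}

\subsection{Invariant Divisors}
\label{subsec:divisors}
Since $X$ is normal, it has a non-empty invariant affine open subset $U = \spec A$, cf.\ \cite{Sum}. The action is
effective, so the weights of $A = \bigoplus_{u \in M} A_u$ generate $M$. After inverting finitely many homogeneous
elements, $A$ contains homogeneous units whose weights form a basis of $M$. Hence
\[ A = \bigoplus_{u \in M} A_0 \chi^u \quad \textnormal{and} \quad U = C^\circ \times T\,, \]
where $C^\circ = \spec A_0$ is a smooth affine curve. The invariant prime divisors of $X$ are therefore
\begin{itemize}
\item[--] the closures $F_c$ of the orbits $\{c\} \times T$ for $c \in C^\circ$, and
\item[--] the finitely many prime divisors $D_1,\dots,D_k$ contained in $X \setminus U$.
\end{itemize}
We are free to remove a point $c$ from $C^\circ$, which moves $F_c$ to the second list. The pull-back
$\Cl(C^\circ) \to \Cl(U)$ is surjective (cf.\ \cite[II.6.5, II.6.6]{Har}), so every divisor on $X$ is linearly
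equivalent to an invariant one.

\subsection{Okounkov Bodies}
\label{subsec:OB}
We fix an \emph{invariant admissible flag}
\[ Y_\bullet: \quad X = Y_0 \supset Y_1 \supset \dots \supset Y_d\,, \]
i.e.\ each $Y_i$ is an irreducible $T$-invariant subvariety of codimension $i$ which is smooth at the point $Y_d$.
Given $s \in \bK(X)^*$, record its order along $Y_1$, divide by the corresponding power of a local equation of $Y_1$
at $Y_d$, restrict to $Y_1$, and repeat. This defines a valuation $\nu: \bK(X)^* \to \bZ^d$ for the lexicographic
order, cf.\ \cite[Section 1]{LM}. It vanishes on the units of $\cO_{X,Y_d}$ and depends only on the flag. In
particular, it is $T$-invariant.

As $X$ is smooth at $Y_d$, every divisor $E$ has a local equation there, whose value we denote by $\nu(E)$. This
is additive in $E$, and $\nu(\divisor s) = \nu(s)$. The \emph{Okounkov body} of a big Cartier divisor $D$ is the compact set
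\[ \OB(D) = \overline{\conv}\, \big\{ \tfrac{1}{m}\nu(E) \;\big|\; m \geq 1,\ E \geq 0,\ E \sim mD \big\} \subset \bR^d\,. \]
It depends only on $[D]$, and it is the fiber over $[D]$ of a closed convex cone
$\OB(X) \subset \bR^d \times N^1(X)_\bR$, the \emph{global Okounkov body}, cf.\ \cite[Proposition 4.1, Theorem 4.5]{LM}.
We use the latter in the form
\begin{equation}
\label{eq:global}
\OB(X) = \overline{\cone}\, \big\{ (\nu(E),[E]) \;\big|\; E \textnormal{ effective and Cartier} \big\}\,,
\end{equation}
see also \cite{Bou}. Indeed, $\OB(X)$ is constructed in \cite{LM} as the closed convex cone spanned by some of these
vectors. It contains all of them: if $H$ is effective and ample, then $mE+H$ is big, so the vector of $mE+H$ lies
in $\OB(X)$, and we may divide by $m$ and let $m \to \infty$. This also shows that big $E$ suffice in \eqref{eq:global}.

\section{Global Okounkov Bodies}
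\label{sec:global}

\begin{theorem}
\label{thm:global}
If $X$ is rational, then $\OB(X)$ is a rational polyhedral cone, and $\OB(D)$ is a rational polytope for every big
Cartier divisor $D$.
\end{theorem}

The proof is given in (\ref{subsec:proof}), after two lemmas on the homomorphism
\[ \Phi: \Div(X) \longrightarrow \bZ^d \times \Cl(X)\,, \qquad E \mapsto \big(\nu(E),\cl(E)\big)\,. \]

\subsection{Two Lemmas on Invariant Divisors}
\label{subsec:lemmas}

\begin{lemma}
\label{lem:invariant}
Let $D$ be an invariant divisor. For every non-zero section $s$ of $\cO(D)$ there is a homogeneous section of
$\cO(D)$ with the same value under $\nu$. Consequently, for every effective divisor $E$ there is an effective
invariant divisor $E'$ with $\Phi(E') = \Phi(E)$.
\end{lemma}

\begin{proof}
Shrink $C^\circ$ so that $D$ is supported outside $U$. The sections $s'$ of $\cO(D)$ with $\nu(s') \geq \nu(s)$,
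together with $0$, form a $T$-stable linear subspace of $A$. This subspace therefore contains the non-zero homogeneous
components $s_u$ of $s$. Their values cannot all be greater than the value of their sum, so $\nu(s_u) = \nu(s)$ for
some $u$. For the second claim, write $E = D + \divisor s$ with $D$ invariant and take $E' = D + \divisor s_u$.
\end{proof}

\begin{lemma}
\label{lem:finite}
If $X$ is rational, then $\Phi$ takes only finitely many values on the invariant prime divisors.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, $C^\circ$ is an open subset of $\bA^1 = \spec \bK[z]$. For $c \in C^\circ$ we have
$\divisor(z-c) = F_c + \sum_i \ord_{D_i}(z-c)\, D_i$, and thus
\[ \Phi(F_c) = \big(\nu(z-c),0\big) - \sum_{i=1}^k \ord_{D_i}(z-c)\, \Phi(D_i)\,. \]
Let $v$ be one of the valuations $\nu, \ord_{D_1},\dots,\ord_{D_k}$. If $v(z)<0$, then $v(z-c) = v(z)$ for all $c$.
Otherwise $v(z-c) \geq 0$ for all $c$, and the inequality is strict for at most one $c$, because two of these functions
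differ by a non-zero constant. Hence $\Phi(F_c)$ is independent of $c$, with at most $k+1$ exceptions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
\label{subsec:proof}
Choose invariant prime divisors $E_1,\dots,E_n$ which realize all the values in Lemma \ref{lem:finite}. Let
$\Lambda \subset \bigoplus_i \bZ E_i = \bZ^n$ be the subgroup of Cartier divisors, and consider the rational linear map
\[ \psi: \Lambda_\bR \longrightarrow \bR^d \times N^1(X)_\bR\,, \qquad E \mapsto (\nu(E),[E])\,. \]
Let $E$ be any effective Cartier divisor. By Lemma \ref{lem:invariant} and additivity, $\Phi(E) = \Phi(\sum a_iE_i)$
for some integers $a_i \geq 0$. The divisor $\sum a_iE_i$ is linearly equivalent to $E$, so it is Cartier. Hence the
vectors in \eqref{eq:global} are exactly the elements of $\psi(\Lambda \cap \bR^n_{\geq 0})$. The cone
$\Lambda_\bR \cap \bR^n_{\geq 0}$ is rational polyhedral, so it is spanned by its points in $\Lambda$. Its image is again
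rational polyhedral, and in particular closed. We conclude that
\[ \OB(X) = \psi\big(\Lambda_\bR \cap \bR^n_{\geq 0}\big) \]
is a rational polyhedral cone. Finally, $\OB(D)$ is a compact fiber of this cone over a rational point, and thus a
rational polytope. \qed

\begin{remark}
a) If $X$ is $\bQ$-factorial, then $\Lambda_\bR = \bR^n$, and $\OB(X)$ is simply the cone spanned by the vectors
$(\nu(E_i),[E_i])$.

b) The general and toric flags of \cite[Section 3.3]{Pet} consist of invariant subvarieties, so Theorem
\ref{thm:global} contains \cite[Theorem 5.1]{Pet}. One type deserves a comment. A flag of type $\mathbf{G_2}$ is the
image of an invariant admissible flag under the contraction $r: \widetilde{X} \to X$, where $\widetilde{X}$ is the
normalized graph of the rational quotient map. This image may be singular at $Y_d$, in which case the valuation has to
be taken on $\widetilde{X}$. That reading is covered too. Since $D$ and $r^*D$ have the same sections, the resulting
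bodies are the $\OB(r^*D)$, and the global body is the preimage of $\OB(\widetilde{X})$ under
$\mathrm{id} \times r^*$. It remains to apply the theorem to the projective $T$-variety $\widetilde{X}$.
\end{remark}

\subsection{An Example}
\label{subsec:example}
Let $X = \bP(\Omega_{\bP^2}) = \{x_0y_0 + x_1y_1 + x_2y_2 = 0\} \subset \bP^2 \times \bP^2$. We take for $U$ the
complement of the six coordinate divisors, so that $F_c = \{x_2y_2 = c\,x_1y_1\}$ for $c \neq 0,-1$. The chart
$x_0 = y_2 = 1$ has coordinates $x_1,y_1,x_2$, and setting them to zero in this order defines an invariant admissible flag.
With $e_1,e_2,e_3$ the standard basis of $\bZ^3$, the values of $\Phi$ are
\[ \begin{array}{c|ccccccc}
 & x_0 & x_1 & x_2 & y_0 & y_1 & y_2 & F_c \\ \hline
\nu & 0 & e_1 & e_3 & e_3 & e_2 & 0 & e_3 \\
\cl & (1,0) & (1,0) & (1,0) & (0,1) & (0,1) & (0,1) & (1,1)
\end{array} \]
The last column is the sum of those of $x_2$ and $y_2$, so the first six span $\OB(X)$. For $a,b>0$ we get
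\[ \OB(\cO(a,b)) = a \cdot \conv\{0,e_1,e_3\} + b \cdot \conv\{0,e_2,e_3\}\,. \]
For $\cO(-K_X) = \cO(2,2)$ this is the polytope with seven vertices found for a toric flag in \cite[Section 3.6.2]{Pet}.

\section{Inequalities in Arbitrary Genus}
\label{sec:ineq}

We now drop the assumption that $X$ is rational. Let $C$ be the smooth completion of $C^\circ$, let $g$ be its genus, and
put $\cP = C \setminus C^\circ$.

\subsection{The Global Body}
\label{subsec:ineqGlobal}
We use the standard coordinates for invariant valuations, cf.\ \cite{Tim}. A valuation of $\bK(C)$ which is trivial on
$\bK$ is a non-negative multiple of some $\ord_P$. For $f \in \bK(C)^*$ and $u \in M$ we therefore have
\[ \ord_{D_i}(f\chi^u) = \mu_i \ord_{P_i} f + \langle u,n_i \rangle\,, \qquad \nu(f\chi^u) = (\ord_Q f)\, w + \ell(u)\,, \]
with points $P_i,Q \in C$, integers $\mu_i \geq 0$, vectors $n_i \in N$ and $w \in \bZ^d$, and a linear map
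$\ell: M \to \bZ^d$. Removing $c$ from $C^\circ$ creates one new divisor $D_i = F_c$, with $(P_i,\mu_i,n_i) = (c,1,0)$.
So we may assume that $Q$ and all $P_i$ lie in $\cP$. As $N^1(X)$ is finitely generated, we may also assume that the
lattice $L$ of Cartier divisors $D = \sum a_iD_i$ maps onto $N^1(X)$.

Let $\Sigma \subset L_\bR \times M_\bR \times \bR^\cP$ be the rational polyhedral cone of all $(D,u,b)$ with
\[ a_i + \mu_i b_{P_i} + \langle u,n_i \rangle \geq 0 \quad (1 \leq i \leq k) \qquad \textnormal{and} \qquad
\deg b := \sum_{P \in \cP} b_P \leq 0\,. \]
We write $\Sigma_D$ for its slice with first coordinate $D$, and set
\[ \Psi(D,u,b) = \big(\nu(D) + b_Q w + \ell(u),\, [D]\big)\,. \]

\begin{theorem}
\label{thm:ineq}
We have $\OB(X) = \Psi(\Sigma)$, and $\OB(D) \times \{[D]\} = \Psi(\Sigma_D)$ for every big $D \in L$. In particular,
Theorem \ref{thm:global} holds without the rationality assumption.
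\end{theorem}

\begin{proof}
Let $D \in L$, and put $b(f) = (\ord_P f)_{P \in \cP}$. The divisor $E = D + \divisor(f\chi^u)$ is effective if and
only if $f$ is regular on $C^\circ$ and $(D,u,b(f))$ satisfies the first $k$ inequalities. In this case $-\deg b(f)$
counts the zeros of $f$ on $C^\circ$. Hence $(D,u,b(f))$ lies in $\Sigma$, and its image is $(\nu(E),[E])$. Applying
Lemma \ref{lem:invariant} to the multiples of a big $D \in L$, we get $\OB(D) \times \{[D]\} \subset \Psi(\Sigma_D)$.
These fibers span $\OB(X)$ as a closed cone, so $\OB(X) \subset \Psi(\Sigma)$.

Conversely, let $(D,u,b) \in \Sigma$ be a rational point with $\deg b < 0$. After scaling, it is a lattice point with
$\deg b \leq -2g$. The divisor $-\sum b_P P$ then has degree at least $2g$, so it is base point free,
cf.\ \cite[IV.3.2]{Har}. A general section $f$ of it is regular on $C^\circ$ and has $b(f) = b$. Thus
$\Psi(D,u,b) \in \OB(X)$ by \eqref{eq:global}.

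Such points are dense in $\Sigma$ as soon as one exists. To find one, take an ample $H \in L$ and a point
$c \in C^\circ$. For $m \gg 0$ the sheaf $\cO(mH - F_c)$ has a non-zero section, and hence a homogeneous one $f\chi^u$.
Since $f(c) = 0$, the point $(mH,u,b(f))$ will do. This proves $\Psi(\Sigma) \subset \OB(X)$, and taking the fiber over
$[D]$ gives $\Psi(\Sigma_D) \subset \OB(D) \times \{[D]\}$.
\end{proof}

\subsection{The Body of a Single Divisor}
\label{subsec:ineqLocal}
Let $D$ be a big invariant Cartier divisor. After shrinking $C^\circ$ we have $D = \sum a_iD_i \in L$. For $P \in \cP$ define
\begin{align*}
\Box &= \{ u \in M_\bR \mid a_i + \langle u,n_i \rangle \geq 0 \textnormal{ whenever } \mu_i = 0 \}\,, \\
h^*_P(u) &= \min \{ (a_i + \langle u,n_i \rangle)/\mu_i \mid P_i = P,\ \mu_i > 0 \}\,.
\end{align*}
The minimum is over a non-empty set, since otherwise a non-constant function on $C$ with its only pole at $P$ would be
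regular on $X$.

\begin{corollary}
\label{cor:local}
The Okounkov body $\OB(D)$ is the image of
\[ \Big\{ (x,u) \in \bR \times \Box \;\Big|\; 0 \leq x + h^*_Q(u) \leq \sum_{P \in \cP} h^*_P(u) \Big\} \]
under the affine map $(x,u) \mapsto \nu(D) + xw + \ell(u)$.
\end{corollary}

\begin{proof}
The slice $\Sigma_D$ is given by $u \in \Box$, $b_P \geq -h^*_P(u)$ for all $P \in \cP$, and $\deg b \leq 0$. Put
$x = b_Q$ and eliminate the other $b_P$.
\end{proof}

\begin{remark}
Corollary \ref{cor:local} is a uniform version of the descriptions in \cite[Theorem 3.9, Propositions 3.13 and 3.15]{Pet}.
The flag enters only through $Q$, $w$, $\ell$ and $\nu(D)$. If $X$ is given by a divisorial fan, the data
$(P_i,\mu_i,n_i)$ can be read off from its vertices and rays, cf.\ \cite[Proposition 3.14]{PS}.
\end{remark}

\end{document}
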